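# Exponentially long gauge protection in the thermodynamic limit using canted local pseudogenerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local pseudogenerators replace the three-body penalty that enforces Gauss's law in a $\mathbb Z_2$ lattice gauge theory by two-body terms. Van Damme *et al.* [arXiv:2110.08041] found numerically that they control nonperturbative errors in an infinite chain for about ten tunneling times. Here we add one weaker two-body coupling and prove protection for exponentially long times. The scheme is static, spatially periodic, and free of ancillas. For protection strength $V$ and arbitrary static local errors on an energy scale $g$, the gauge violation stays below any fixed tolerance $\delta$ for a time exponential in $\delta V/g$, uniformly in system size. For finite-range errors, a known two-body rotation at preparation and readout yields a violation $O(g^2/V^2)$ for a time exponential in $\sqrt{V/g}$. We prove that the logarithm of the lifetime, $\Theta(\max\{\delta V/g,\sqrt{V/g}\})$, is optimal within a general class of two-body pseudogenerators. The original scheme has only a polynomial worst-case lifetime, whatever its bounded coefficients. We also derive the emergent gauge theory and extend the exponential protection to $(2+1)$ dimensions.

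## I. Introduction

A gauge theory is defined by one constraint at each point of space. A quantum simulator that carries both matter and gauge fields [1,2] does not obey these constraints automatically, since its imperfections couple the physical sector to unphysical ones. A useful remedy must be easy to engineer, and its cost must not grow with the lattice.

An energy penalty that makes the target sector a ground space gives volume-independent guarantees [3,4], but it needs strong multibody interactions. Linear gauge protection [5] and local pseudogenerators (LPGs) [6] use simpler terms, at the price of placing the target sector in the middle of the spectrum. Their exponential lifetime bound requires a *compliant* sequence of coefficients, whose dynamic range grows exponentially with the number of sites $L$. For periodic sequences, the time guaranteed in Ref. [6] scales as $V/L^2$. Van Damme, Mildenberger, Grusdt, Hauke, and Halimeh [7] nevertheless observed a violation plateau $\propto\lambda^2/V^2$ and an emergent gauge theory at $L=\infty$. Their simulations, with error strength $\lambda$ equal to the tunneling $J$, reached $t\approx10/J$.

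Later work has not supplied a comparable guarantee for static two-body protection. Homeier *et al.* [8] constructed a two-body LPG on the honeycomb lattice and listed its efficiency in the thermodynamic limit as open. Cao *et al.* [9] protected excited code spaces with commuting two-body penalties, using a strength polynomial in the system size. The Floquet scheme of Fu *et al.* [10] for $\mathrm U(1)$ theories gives lifetimes algebraic in the drive frequency. Nonresonant potentials provably slow the spread of correlations, but level counting restricts nonresonance to regions of logarithmic volume [11].

In this work, we slightly *cant* the matter qubits, which raises the energy of every gauge defect by the same amount. We prove that this gives an exponentially long, volume-independent lifetime, and we determine the optimal dependence of that lifetime on the tolerated violation. All results are analytic.

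Several ingredients are borrowed. The added coupling has the form used in mediator gadgets [12], although here it acts on the matter qubit itself and is solved exactly. The normal form is that of Abanin, De Roeck, Ho, and Huveneers [13], with the notion of support of Ref. [14]. Versions with several charges and with purely exponential remainders appear in Refs. [15] and [16]. The comparison of local observables follows Refs. [13,17], and our bound on the original LPG uses level counting as in Ref. [11].

Section II introduces the canted LPG, and Sec. III the model and quench. Section IV proves the protection theorems and Sec. V their optimality. We conclude in Sec. VI. Appendix A contains two supporting derivations.

## II. Local pseudogenerator

Consider a ring of $L$ hard-core boson sites with a qubit on each link. Write $n_j=a_j^\dagger a_j$, $\sigma^z_j=2n_j-1$, and $\sigma_j^x=a_j+a_j^\dagger$. At site $j$, abbreviate the adjacent electric fields as $\tau_{\rm L}=\tau^x_{j-1,j}$ and $\tau_{\rm R}=\tau^x_{j,j+1}$. The gauge generator and the LPG of Refs. [6,7] are

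$$
G_j=(-1)^{n_j}\tau_{\rm L}\tau_{\rm R},\qquad W_j=\tau_{\rm L}\tau_{\rm R}+2n_j. \tag{1}
$$

The target sector, with projector $\mathcal P_0$, has $G_j=1$ for all $j$. Fix nonzero integers $c_j$ with $|c_j|\le c_*$, and define the defect projector and defect charge

$$
\nu_j=\tfrac12(1-G_j),\qquad q_j=\tfrac12c_j(W_j-1). \tag{2}
$$

The charge vanishes where Gauss's law holds and equals $\pm c_j$ on a defect. The usual protection term $V\sum_jc_j(W_j-1)=2V\sum_jq_j$ therefore assigns no energy to a neutral group of defects.

Let $s_j=\operatorname{sgn}c_j$ and $0\le\Delta<V$. The canted LPG is

$$
P_j=Vc_j(W_j-1)+\Delta(1-s_j\sigma^z_j)+\sqrt{V|c_j|\Delta}\;\sigma^x_j(\tau_{\rm L}+s_j\tau_{\rm R}). \tag{3}
$$

It contains only one- and two-body terms. Define also the product of commuting two-body rotations

$$
U=\prod_j\exp\!\Big[\tfrac{\phi_j}{2}(s_j\tau_{\rm L}+\tau_{\rm R})(a_j-a_j^\dagger)\Big],\qquad \tan\phi_j=\sqrt{\frac{\Delta}{V|c_j|}}. \tag{4}
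$$

**Lemma 1.** *For every $j$,*

$$
U^\dagger P_jU=2Vq_j+2\Delta\nu_j,\qquad \|U^\dagger\nu_jU-\nu_j\|\le\sqrt{\Delta/V}. \tag{5}
$$

*Proof.* All these operators commute with the electric fields, so fix their values. Order the two states of matter qubit $j$ as (Gauss's law satisfied, violated).

If $\tau_{\rm R}=-s_j\tau_{\rm L}$, the rotation at $j$ is trivial. The defect has $q_j=-|c_j|$, and $P_j=\operatorname{diag}(0,-2V|c_j|+2\Delta)$.

If $\tau_{\rm R}=s_j\tau_{\rm L}$, the defect has $q_j=|c_j|$, and

$$
P_j=2\begin{pmatrix}\Delta&\tau_{\rm L}\sqrt{V|c_j|\Delta}\\ \tau_{\rm L}\sqrt{V|c_j|\Delta}&V|c_j|\end{pmatrix}.
$$

The eigenvalues are $0$ and $2V|c_j|+2\Delta$. The null vector $(\cos\phi_j,-\tau_{\rm L}\sin\phi_j)$ is the image of $(1,0)$ under the rotation. Finally, rotating a rank-one projector by $\phi_j$ changes it by $\sin\phi_j$ in norm. ∎

In the rotated frame the protection is thus exactly

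$$
D=2VQ+2\Delta N,\qquad Q=\sum_jq_j,\quad N=\sum_j\nu_j. \tag{6}
$$

The target sector is still degenerate and still lies in the middle of the spectrum. Among states with $Q=0$, however, it is the ground space. The local constraints are therefore protected as long as the single global charge $Q$ is conserved.

## III. Model and quench protocol

The ideal theory is

$$
H_0=-J\sum_j\big(a_j^\dagger\tau^z_{j,j+1}a_{j+1}+\text{H.c.}\big)-h\sum_j\tau^x_{j,j+1}, \tag{7}
$$

and the simulator evolves under

$$
H=K+\sum_jP_j,\qquad K=H_0+\lambda H_1. \tag{8}
$$

We assume only that $K$ is local, in the following sense. For an arc $S$ of the ring, let $\mathcal A_S$ be the algebra generated by all operators on the sites in $S$, all operators on links with both ends in $S$, and $\tau^x$ on links with one end in $S$. Algebras of disjoint arcs commute. We call elements of $\mathcal A_{\{j\}}$ *on-site*. The operators $P_j$, $q_j$, $\nu_j$, and the factors of $U$ are on-site.

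An *interaction* is a sum $B=\sum_SB_S$ with $B_S\in\mathcal A_S$, and its local norm is

$$
\|B\|_\kappa=\max_j\sum_{S\ni j}e^{\kappa|S|}\|B_S\|. \tag{9}
$$

In particular $\|B\|\le L\|B\|_0$. Hamiltonians are taken to be Hermitian term by term. We fix $\kappa>0$ and assume

$$
\|K\|_\kappa\le g. \tag{10}
$$

The error need not be smaller than $H_0$ or have any symmetry. Miscalibrations of Eq. (3) can be included in it. Products of on-site unitaries preserve every $\mathcal A_S$, so $K'=U^\dagger KU$ also satisfies Eq. (10), and

$$
H'=U^\dagger HU=D+K'. \tag{11}
$$

We say that $K$ has *range* $r$ if $K_S=0$ for $|S|>r$. The sequence $c_j$ is then *separating* if $\sum_{j\in S}c_jm_j\neq0$ for every arc with $|S|\le r$ and every nonzero $m\in\{0,\pm1,\pm2\}^S$. An example is $c_j=3^{\,j\bmod r}$, with $L$ a multiple of $r$. Both error models of Ref. [7] have range two. Its sequences, rescaled to $(-1,3,-7,17)$ and $(-1,11)$, are separating.

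Let $|\psi_0\rangle$ be any state in the target sector. We consider two quenches:

- The *plain* protocol of Ref. [7], with $|\psi(t)\rangle=e^{-iHt}|\psi_0\rangle$.
- The *rotated* protocol, with $|\psi(t)\rangle=U^\dagger e^{-iHt}U|\psi_0\rangle$. The two rotations are taken to be ideal. They require no knowledge of the errors.

The gauge violation is

$$
\varepsilon(t)=1-\frac1L\sum_j\langle\psi(t)|G_j|\psi(t)\rangle. \tag{12}
$$

Our upper bounds on it also apply to its running time average.

Canting preserves the form of the ideal theory. Flipping a link exchanges the two cases in the proof of Lemma 1 at both of its ends. At each end, exactly one of the initial and final matter states is therefore canted. Since $a_j$ has no diagonal elements, the matrix element is just multiplied by $\cos\phi_j$. Hence $\mathcal P_0U^\dagger H_0U\mathcal P_0$ is exactly Eq. (7) in the target sector, with $J\to J\cos\phi_j\cos\phi_{j+1}$.

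## IV. Analog quantum simulation in the thermodynamic limit

Set $v=V/g$, which we take larger than a suitable constant. The symbols $C$ and $\gamma$ denote positive constants that may change from line to line. They depend only on $\kappa$, $c_*$, and, where relevant, $r$. They never depend on $L$, so all bounds pass to the thermodynamic limit.

### A. Gauge violation

**Theorem 1.** *Let $g\le\Delta\le V/2$ and $\Lambda=\min\{V/\Delta,\Delta/g\}$. Put $b=1$ for the plain protocol and $b=0$ for the rotated one. For all $t\ge0$,*

$$
\varepsilon(t)\le C\Big[\frac g\Delta+b\frac\Delta V+gt\,e^{-\gamma V/\Delta}\Big], \tag{13}
$$

$$
\varepsilon(t)\le C\Big[\frac{g^2}{\Delta^2}+b\frac\Delta V+gt\,e^{-\gamma\Lambda}\Big]. \tag{14}
$$

*If $K$ has range $r$, the sequence is separating, and $\Delta\le V/(2r)$, then*

$$
\varepsilon(t)\le C\Big[\frac{g^2}{V^2}+b\frac\Delta V+gt\,e^{-\gamma\Lambda}\Big]. \tag{15}
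$$

Two choices of $\Delta$ are of particular interest. Given a tolerance $Cv^{-1/2}\le\delta\le1$, take $\Delta$ to be a large constant times $g/\delta$. By Eq. (13), even the plain quench with uniform coefficients $c_j=1$ then obeys

$$
\varepsilon(t)\le\delta\qquad\text{for}\qquad t\le g^{-1}e^{\gamma\delta V/g}. \tag{16}
$$

Alternatively, take $\Delta=\sqrt{gV}$ in the rotated protocol. Under the hypotheses of Eq. (15),

$$
\varepsilon(t)\le Cg^2/V^2\qquad\text{for}\qquad t\le g^{-1}e^{\gamma\sqrt{V/g}}. \tag{17}
$$

For $\lambda\sim J\sim g$, this is the plateau scaling observed in Ref. [7]. In both statements, polynomial prefactors have been absorbed by reducing $\gamma$.

The proof uses the following version of the normal form of Refs. [13–16]. It is derived in Appendix A1.

**Lemma 2.** *Let $M$ be a sum of Hermitian on-site operators, one per site, with integer spectra. Let $Z$ and $R$ be Hermitian interactions with $[Z_S,M]=0$, $\|R\|_\kappa\le\beta$, and $\|Z\|_\kappa+2\beta\le\mu$. For $\omega>0$, set $n_*=\lfloor\kappa\omega/(64\mu)\rfloor$. There is a unitary $Y=e^{A_{n_*-1}}\cdots e^{A_0}$ such that*

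$$
Y(\omega M+Z+R)Y^\dagger=\omega M+Z+Z'+R',\qquad [Z'_S,M]=0,
$$

$$
\|Z'\|_{\kappa/2}\le2\beta,\qquad \|R'\|_{\kappa/2}\le2^{-n_*}\beta,\qquad\sum_i\|A_i\|_{\kappa/2}\le4\beta/\omega .
$$

*Moreover, $\|YBY^\dagger\|_{\kappa/2}\le2\|B\|_\kappa$ for every interaction $B$. An operator that commutes with $M$ and with all terms of $Z$ and $R$ also commutes with all terms of $A_i$, $Z'$, and $R'$.*

*Proof of Theorem 1.* Define the defect amplitude of a state by

$$
\varrho(\psi)=\Big(\frac1L\sum_j\|\nu_j\psi\|^2\Big)^{1/2},
$$

so that $\varepsilon(t)=2\varrho(\psi(t))^2$. If a unitary $Y$ changes each $\nu_j$ by at most $y$ in norm, the triangle inequality gives

$$
|\varrho(Y\psi)-\varrho(\psi)|\le y. \tag{18}
$$

For a product of unitaries $e^{A_i}$, telescoping gives $\|YOY^\dagger-O\|\le\sum_i\|[A_i,O]\|$. We may thus take $y=2\sum_i\|A_i\|_0$.

Let $\xi_t=Ye^{-iH't}(U^\dagger)^b\psi_0$, which evolves under $YH'Y^\dagger$. Applying Eqs. (5) and (18) at the initial and final times yields

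$$
\varepsilon(t)\le C\Big[y^2+b\frac\Delta V+\frac1L\big|\langle N\rangle_{\xi_t}-\langle N\rangle_{\xi_0}\big|\Big]. \tag{19}
$$

It remains to choose $Y$.

*Proof of Eq. (13).* Apply Lemma 2 with $M=Q$, $\omega=2V$, $Z=2\Delta N$, $R=K'$, and $\mu=C\Delta$. We obtain $y\le Cg/V$ and

$$
Y_1H'Y_1^\dagger=2VQ+F+R_1,\qquad F=2\Delta N+Z_1,
$$

where $[F,Q]=0$, $\|Z_1\|_{\kappa/2}\le2g$, and $\|R_1\|_{\kappa/2}\le Cge^{-\gamma V/\Delta}$. The commutator estimate (A1) gives

$$
\Big|\frac{d}{dt}\langle F\rangle_{\xi_t}\Big|\le\|[R_1,F]\|\le CL\Delta g\,e^{-\gamma V/\Delta}.
$$

Since $\|Z_1\|\le2gL$,

$$
2\Delta\big|\langle N\rangle_{\xi_t}-\langle N\rangle_{\xi_0}\big|\le4gL+CL\Delta\,gt\,e^{-\gamma V/\Delta}.
$$

Inserting this into Eq. (19) proves Eq. (13).

*Proof of Eq. (14).* Apply Lemma 2 a second time, to $F$ and with decay rate $\kappa/2$. Take $M=N$, $\omega=2\Delta$, $Z=0$, $R=Z_1$, and $\mu=4g$. The resulting unitary $Y_2$ commutes with $Q$, so it leaves the large term $2VQ$ unchanged. For $Y=Y_2Y_1$ we have $y\le Cg/\Delta$ and

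$$
YH'Y^\dagger=D+Z_*+R_*,\qquad \|R_*\|_0\le Cge^{-\gamma\Lambda}. \tag{20}
$$

Here every term of $Z_*$ commutes with $Q$ and $N$. The remainder $R_*$ is the sum of $Y_2R_1Y_2^\dagger$ and the second remainder. Thus $|d\langle N\rangle_{\xi_t}/dt|\le2L\|R_*\|_0$, and Eq. (19) gives Eq. (14).

*Proof of Eq. (15).* We first remove the leading transitions. For an arc $S$, let $\Pi_w$ project onto the joint eigenvalues $w\in\{0,\pm1\}^S$ of the operators $(W_j-1)/2$. The component $\Pi_wK'_S\Pi_{w'}$ changes $D$ by

$$
\omega_{ww'}=2V\sum_{j\in S}c_j(w_j-w_j')+2\Delta\sum_{j\in S}(w_j^2-w_j'^2).
$$

For $w\ne w'$, separation implies $|\omega_{ww'}|\ge2V-2r\Delta\ge V$. Set

$$
K_0=\sum_{S,w}\Pi_wK'_S\Pi_w,\qquad A=\sum_S\sum_{w\ne w'}\frac{\Pi_wK'_S\Pi_{w'}}{\omega_{ww'}}.
$$

Then $A$ is anti-Hermitian, $\|A\|_\kappa\le Cg/V$, and $[A,D]=K_0-K'$. Expanding as in Eq. (A3) and using Eq. (A2), we find

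$$
e^AH'e^{-A}=D+K_0+R_0,\qquad\|R_0\|_{\kappa/2}\le Cg^2/V. \tag{21}
$$

Now repeat the two applications of Lemma 2, starting from $R=R_0$ and including $K_0$ in $Z$ both times. We may still take $\mu=C\Delta$ and $\mu=Cg$, respectively. The generators of $Y=Y_2Y_1e^A$ have total norm at most

$$
C\Big(\frac gV+\frac{g^2}{V^2}+\frac{g^2}{V\Delta}\Big)\le C\frac gV.
$$

Equation (20) therefore holds with $y\le Cg/V$ and $\|Z_*-K_0\|_{\kappa/8}\le Cg^2/V$. This proves Eq. (15). ∎

### B. Emergent gauge theory

We next identify the dynamics within the protected sector. Fix an observable $O\in\mathcal A_X$, and let $C_O$ depend also on $|X|$ and $\|O\|$.

**Theorem 2.** *Let $K$ have range $r$, let the sequence be separating, and let $0\le\Delta\le V/(2r)$.*

*(a) In the rotated protocol, $\langle O\rangle$ follows the evolution of $\psi_0$ under $H_{\rm adj}=\mathcal P_0K'\mathcal P_0$ with error at most*

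$$
C_O\,(g/V)(1+gt)^2. \tag{22}
$$

*In either protocol, the same holds for the adjusted theory $\mathcal P_0K\mathcal P_0$ of Ref. [7], with $g/V$ replaced by $g/V+\sqrt{\Delta/V}$.*

*(b) Suppose also $\Delta\ge g$, and let $Y$ be the unitary in the proof of Eq. (15). There is an interaction $H_{\rm ren}$ that commutes with every $G_j$ and satisfies $\|H_{\rm ren}-K_0\|_{\kappa/8}\le Cg^2/V$. In the rotated protocol started from $Y^\dagger\psi_0$, the value $\langle O\rangle$ follows the evolution of $\psi_0$ under $H_{\rm ren}$ with error at most*

$$
C_O\big[g/V+(1+gt)^2e^{-\gamma\Lambda}\big]. \tag{23}
$$

Part (a) includes $\Delta=0$. For the original LPG, it replaces the estimate $\propto tL^2/V$ used in Ref. [7] by one that is independent of $L$.

*Proof.* Let $Z$ commute with $D$ and satisfy $\|Z\|_{\kappa/8}\le Cg$. Let $O(t)$ be the Heisenberg evolution under $D+Z$. Since $D$ is a sum of on-site terms, only $Z$ spreads operators. The Lieb–Robinson bound for exponentially decaying interactions [18] gives

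$$
\|[B_S,O(t)]\|\le C_O\|B_S\|\min\{1,e^{Cgt-\gamma\,\mathrm{dist}(S,X)}\}.
$$

Summing over $S$, we obtain for any interaction $B$

$$
\|[B,O(t)]\|\le C_O(1+gt)\|B\|_0. \tag{24}
$$

For (a), take $Z=K_0$ and use Eq. (21), whose derivation did not require $\Delta\ge g$. The exact evolved observable is

$$
e^{-A}e^{i(D+K_0+R_0)t}\,(e^AOe^{-A})\,e^{-i(D+K_0+R_0)t}e^{A}.
$$

Dropping the inner conjugation costs $C_Og/V$. Dropping $R_0$ costs $C_O(g^2/V)t(1+gt)$, by Duhamel's formula and Eq. (24). Dropping the outer conjugation then costs $C_O(g/V)(1+gt)$. On the target sector, $D+K_0$ acts as $H_{\rm adj}$, which proves Eq. (22).

For the second claim, note that $\|K'-K\|_\kappa\le Cg\sqrt{\Delta/V}$. We may therefore build $K_0$ from $K$ and move the difference into $R_0$. In the plain protocol, the conjugations by $U$ are dropped in the same way as those by $e^A$, since the generator of $U$ has local norm $O(\sqrt{\Delta/V})$.

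For (b), use Eq. (20) and set

$$
H_{\rm ren}=K_0+\sum_S\Pi^S(Z_*-K_0)_S\Pi^S,\qquad\Pi^S=\prod_{j\in S}(1-\nu_j).
$$

Each term commutes with all $G_j$. The terms of $Z_*-K_0$ conserve $\sum_{j\in S}\nu_j$, so $H_{\rm ren}$ and $D+Z_*$ act identically on the target sector. The comparison proceeds as before, with $Z=Z_*$ and remainder $R_*$. The choice of initial state removes the outer conjugation. ∎

### C. Two spatial dimensions

On the honeycomb lattice, $G_j$ is $(-1)^{n_j}$ times the product of the three adjacent electric fields. Let $m_j$ be the sum of these fields. The LPG of Ref. [8] is $W_j=(\sigma_j^z+m_j)^2/4$. Here $W_j-1$ vanishes when $G_j=1$, while on a defect it equals $3$ for $|m_j|=3$ and $-1$ for $|m_j|=1$. Its canted version is

$$
P_j=\frac V2(m_j^2-3)-\Delta+\sqrt{V(V-\Delta)}\,m_j\sigma_j^z+\sqrt{\Delta(3V+\Delta)}\,\sigma^x_j. \tag{25}
$$

This consists of uniform Ising couplings and a uniform transverse field on the matter qubits.

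For $|m_j|=3$, both the scalar part and the length of the field acting on the matter qubit equal $3V-\Delta$. For $|m_j|=1$, they equal $-(V+\Delta)$ and $V+\Delta$. For $\Delta\le V/2$, a link-controlled rotation through an angle $O(\sqrt{\Delta/V})$ therefore gives

$$
U^\dagger P_jU=2V(W_j-1)-2\Delta\nu_j .
$$

The proofs of Eqs. (13) and (14) used neither the geometry nor the sign in front of $\Delta N$. With arcs replaced by connected sets, Eqs. (13), (14), and (16) thus hold on the honeycomb lattice. In particular, the four-defect resonances identified in Ref. [8] can be controlled for exponentially long times without disorder.

## V. Optimal lifetime of two-body protection

We return to the ring. Call $\sum_jP_j$ *admissible* if:

1. Each $P_j$ is Hermitian, on-site, and at most two-body, with $\|P_j\|\le4V$.
2. For each value of $\tau=(\tau_{\rm L},\tau_{\rm R})$, it annihilates a matter state that makes an angle $\phi_j(\tau)<\pi/4$ with the state obeying Gauss's law.

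No periodicity is assumed. In the rotated protocol, $U$ is the product of the on-site rotations onto these null states. The class contains the original LPG with arbitrary real $|c_j|\le1$, and Eq. (3) with $c_j=1$.

**Theorem 3.** *Let $L$ be sufficiently large. Take any admissible protection and any electric-field basis state $\psi_0$ in the target sector.*

*(a) For $0<\delta\le1/300$, there is a $K$ obeying Eq. (10) for which the rotated protocol reaches $\varepsilon>\delta$ at a time*

$$
t\le g^{-1}\exp\big[C\max\{\delta v,\sqrt v\}\big].
$$

*The same holds for the plain protocol if all $\sin^2\phi_j(\tau)\le\delta$.*

*(b) If the $P_j$ contain no matter–link coupling, as for the original LPG, there is such a $K$ for which the rotated protocol reaches $\varepsilon>1/40$ at a time $t\le v^C/g$.*

*(c) For the rotated protocol, $K$ in (a) and (b) can be chosen to have range nine, at the cost of a factor $\ln v$ in the bound on $\ln(gt)$.*

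The theorem concerns nonperturbative errors, since $\lambda H_1=K-H_0$. Let $T(\delta)$ be the longest time for which an admissible protection guarantees $\varepsilon\le\delta$ in the rotated protocol, for all $L$, all target states, and all $K$ obeying Eq. (10). Combining Theorem 3(a) with Eq. (16), and with Eq. (14) at $\Delta=\sqrt{gV}$, gives

$$
\ln\big[gT(\delta)\big]=\Theta\Big(\max\Big\{\frac{\delta V}{g},\sqrt{\frac Vg}\Big\}\Big),\qquad \frac Cv\le\delta\le\frac1{300}. \tag{26}
$$

Part (b) shows that a matter–link coupling is necessary to attain this lifetime.

*Proof of Theorem 3.* We construct $K'=U^\dagger KU$, which has the same norm and range as $K$.

*Defect energies of both signs.* In the rotated frame, $P_j$ becomes $e_j(\tau)\nu_j$ with $|e_j(\tau)|\le4V$. A two-body operator is orthogonal to the three-body Pauli operator $G_j$, so

$$
0=\operatorname{tr}(P_jG_j)=-\sum_\tau e_j(\tau)\cos2\phi_j(\tau).
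$$

All the cosines are positive. Each site therefore has a nonnegative and a nonpositive defect energy.

*Diagonal errors.* Set $u=ge^{-\kappa}/3$. The first part of $K'$ rounds every $e_j(\tau)$ toward zero to a multiple of $u$.

Group the sites into *cells* of three, and the cells into *blocks* of $3k$. For $L\ge9k$, there are at least $L/(18k)$ disjoint blocks. No term of $K'$ will flip a link other than the two inner links of a cell. The remaining links keep their initial values, and the blocks evolve independently.

In each block, designate $k$ *source* cells, $k$ *positive* cells, and $k$ *negative* cells. The second part of $K'$ assigns energy $+u$ or $-u$ to reversing one chosen inner link of each positive or negative cell. Each of the two parts has local norm at most $g/3$. Below, "energy" refers to the diagonal Hamiltonian constructed so far.

*Resonant configurations.* Suppose the positive integer $m$ satisfies

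$$
m\le k/2,\qquad m\le uk^2/(64V). \tag{27}
$$

We claim that every block configuration with the initial link values has the same energy as some configuration with at least $m$ defects.

There is nothing to prove if it already has $m$ defects. Otherwise, at least $k/2$ cells of each type are free of defects. In a free source cell, we can reset the inner links and the three occupations so as to create one defect, on the middle site, with our choice of the sign of its energy.

Go through these cells in order, always choosing the sign opposite to that of the running sum. The partial sums $E_0=0,E_1,\dots$ then stay in $[-4V,4V]$. Put $p=\lfloor k/(2m)\rfloor\ge k/(4m)$. Two of the numbers $E_0,E_m,\dots,E_{pm}$ differ by at most

$$
8V/p\le32Vm/k\le uk/2 .
$$

Create only the defects between these two indices, of which there are at least $m$. Their total energy is a multiple of $u$. It is canceled by reversing the chosen links in at most $k/2$ free positive or negative cells, with the occupations adjusted to keep those cells free of defects. This proves the claim.

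*Transfer.* In either protocol, the rotated-frame initial state is a product over blocks and has definite link values. Decompose the state of a block into energy eigenspaces. By the claim, each occupied eigenspace contains a configuration with at least $m$ defects. Choose a unitary that preserves every eigenspace and maps each normalized component to such a configuration. Write it as $e^{-iB}$ with $B$ Hermitian, energy conserving, and $\|B\|\le\pi$.

The third part of $K'$ is $B/t_*$ on each block, where

$$
t_*=3\pi e^{9\kappa k}/g.
$$

Its local norm is at most $g/3$, and it commutes with the diagonal Hamiltonian. At time $t_*$, every block has at least $m$ defects, so $\varrho^2\ge m/(18k)$ in the rotated frame.

For (a), choose $k=\lceil C\max\{\delta v,\sqrt v\}\rceil$ and $m=\lceil72\delta k\rceil$. Equation (27) holds for large enough $C$, and $\varrho^2\ge4\delta$. This gives $\varepsilon\ge8\delta$ in the rotated protocol. In the plain protocol, Eq. (18) gives $\varepsilon\ge2(2\sqrt\delta-\sqrt\delta)^2=2\delta$.

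For (b), the level splitting of each matter qubit is independent of the links. Source cell $i$ therefore offers both energies $\pm e_i$, where $e_i\in[0,4V]$ is a multiple of $u$. The subset sums of the $e_i$ take at most $1+4Vk/u$ values.

By Hoeffding's inequality, a Hamming ball of radius $k/4$ in $\{0,1\}^k$ has at most $2^ke^{-k/8}$ points. Greedy selection thus gives at least $e^{k/8}$ subsets at mutual distance greater than $k/4$. For $k=\lceil C\ln v\rceil$, two of them have the same sum. Their difference defines a zero-energy configuration with more than $k/4$ defects. The transfer step then gives $\varepsilon>1/36$ at $t_*\le v^C/g$.

Part (c) is proved in Appendix A2. ∎

## VI. Conclusion and outlook

A two-body coupling of strength $\sqrt{V\Delta}$ turns a local pseudogenerator into one that also counts gauge defects. Approximate conservation of one global charge then controls the density of violated constraints. For nonperturbative errors in the thermodynamic limit, this gives an exponential lifetime at fixed tolerance, a stretched-exponential lifetime for the $g^2/V^2$ plateau, and an emergent gauge theory. Equation (26) shows that no admissible two-body protection has a better worst-case scaling.

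The results concern static coherent errors and the site-averaged violation. The constants are not optimized, so the theorems do not certify a particular value such as $V=16J$. Theorem 3 uses specially constructed errors and does not conflict with the numerics of Ref. [7]. It remains open whether two-body protections outside the admissible class can exceed Eq. (26), and whether the construction extends to the square lattice or to non-Abelian gauge groups.

## Appendix A: Supporting derivations

### 1. Proof of Lemma 2

Assign $[A_S,B_{S'}]$ to $S\cup S'$. It vanishes unless $S$ and $S'$ intersect. A site in their union lies in $S$ or in $S'$. In the first case, the weighted sum over $S'$ is at most $|S|$ times the norm of $B$, and the second case is symmetric. Using $|S|\le e^{\alpha|S|}/(e\alpha)$, we obtain for $0<\alpha\le\kappa$

$$
\|[A,B]\|_{\kappa-\alpha}\le\frac4{e\alpha}\|A\|_\kappa\|B\|_\kappa. \tag{A1}
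$$

Applying this $n$ times with decrement $\alpha/n$, and using $n^n\le e^nn!$, gives

$$
\frac1{n!}\|\mathrm{ad}_A^nB\|_{\kappa-\alpha}\le\Big(\frac{4\|A\|_\kappa}{\alpha}\Big)^n\|B\|_\kappa. \tag{A2}
$$

Put $\alpha=32\mu/\omega$, $\kappa_i=\kappa-i\alpha$, and $\beta_i=2^{-i}\beta$. Then $\kappa_i\ge\kappa/2$ for $i\le n_*$. Suppose that after $i<n_*$ steps the Hamiltonian is $\omega M+Z_i+R_i$, where the terms of $Z_i$ commute with $M$ and

$$
\|R_i\|_{\kappa_i}\le\beta_i,\qquad\|Z_i\|_{\kappa_i}+2\beta_i\le\mu.
$$

This holds at $i=0$. Define, term by term,

$$
\bar R_i=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,e^{\mathrm i\theta M}R_ie^{-\mathrm i\theta M},\qquad
A_i=\frac{\mathrm i}{\omega}\int_0^{2\pi}\!\frac{d\theta}{2\pi}(\theta-\pi)\,e^{\mathrm i\theta M}R_ie^{-\mathrm i\theta M}.
$$

These operations preserve each $\mathcal A_S$, so $\|\bar R_i\|_{\kappa_i}\le\beta_i$ and $\|A_i\|_{\kappa_i}\le2\beta_i/\omega$. A component of $R_i$ that changes $M$ by an integer $p\neq0$ enters $A_i$ with the factor $1/(\omega p)$. Hence $[A_i,\omega M]=\bar R_i-R_i$.

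Conjugation by the unitary $e^{A_i}$ gives $Z_{i+1}=Z_i+\bar R_i$ and

$$
R_{i+1}=\sum_{n\ge1}\frac1{n!}\,\mathrm{ad}_{A_i}^n\Big(Z_i+R_i-\frac{R_i-\bar R_i}{n+1}\Big). \tag{A3}
$$

The expression in parentheses has $\kappa_i$-norm at most $\mu$. Also,

$$
x_i=\frac{4\|A_i\|_{\kappa_i}}\alpha\le\frac{\beta_i}{4\mu}\le\frac{2^{-i}}8.
$$

By Eq. (A2), $\|R_{i+1}\|_{\kappa_{i+1}}\le2x_i\mu\le\beta_{i+1}$. Moreover, $\|Z_{i+1}\|_{\kappa_{i+1}}+2\beta_{i+1}\le\|Z_i\|_{\kappa_i}+2\beta_i\le\mu$. This closes the induction.

Summing geometric series gives the bounds on $Z'=\sum_i\bar R_i$ and on the generators. By Eq. (A2), conjugation by $Y$ increases a norm by at most $\prod_i(1-x_i)^{-1}\le2$. Finally, every step consists of commutators and averages over $e^{\mathrm i\theta M}$, which proves the last assertion. ∎

### 2. Proof of Theorem 3(c)

In the rotated protocol, each block starts in a single configuration of zero energy. Section V supplies a final configuration of the same energy. In every cell where the two agree, modify the final one by reversing a field-free inner link and the two adjacent occupations. This changes neither its energy nor its defect number. The configurations now differ in all $\ell=3k$ cells.

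Let $|i\rangle$, for $0\le i\le\ell$, agree with the final configuration in the first $i$ cells and with the initial one elsewhere. On the span of these states, $|i\rangle\langle i|$ is implemented by a projector on at most two adjacent cells. Likewise, $|i\rangle\langle i-1|+\text{H.c.}$ is implemented by switching cell $i$, conditioned on its left neighbor being final and its right neighbor initial. Conditions on cells outside the block are omitted. These terms have range at most nine and preserve the span.

Use them in place of $B/t_*$. Take $w=\gamma g$ small enough that the following terms have total local norm at most $g/3$:

- Shifts of size at most $w$ that give each intermediate state an energy of modulus at least $w$.
- A shift $x\in[-w/4,w/4]$ of $|\ell\rangle$.
- A hopping $\eta=w/100$ between consecutive states.

The resulting tridiagonal matrix has simple spectrum, and its hopping part has norm at most $2\eta$. Exactly two eigenvalues $\zeta_1<\zeta_2$ therefore lie in $[-w/2,w/2]$. By the eigenvalue equation, each of their real normalized eigenvectors $f_1,f_2$ has weight at most $(4\eta/w)^2=0.0016$ on the intermediate states.

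At $x=-w/4$, the vector $f_1$ is concentrated on $|\ell\rangle$, and at $x=w/4$ on $|0\rangle$. By continuity, some $x$ gives $f_1(0)^2=f_1(\ell)^2\ge0.499$. The other eigenvectors have total weight at most $0.0032$ on the two end states, so

$$
\sum_{n>2}|f_n(0)f_n(\ell)|\le0.0016 .
$$

Since $\sum_nf_n(0)f_n(\ell)=0$, the transition amplitude from $|0\rangle$ to $|\ell\rangle$ at $t=\pi/(\zeta_2-\zeta_1)$ exceeds $0.99$ in modulus. This suffices for the violations claimed in (a) and (b).

The residue of the corner element of the resolvent gives

$$
|f_1(0)f_1(\ell)|=\frac{\eta^\ell}{\prod_{n\neq1}|\zeta_1-\zeta_n|}\le1.
$$

All eigenvalue differences are at most $CV\ell$, so $\zeta_2-\zeta_1\ge\eta^\ell/(CV\ell)^{\ell-1}$. As $\ell=3k\le Cv$, we conclude that $\ln(gt)\le Ck\ln v$. ∎

## References

[1] C. Schweizer *et al.*, Nat. Phys. **15**, 1168 (2019).

[2] B. Yang *et al.*, Nature **587**, 392 (2020).

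[3] J. C. Halimeh and P. Hauke, Phys. Rev. Lett. **125**, 030503 (2020).

[4] M. Van Damme, H. Lang, P. Hauke, and J. C. Halimeh, arXiv:2104.07040.

[5] J. C. Halimeh, H. Lang, J. Mildenberger, Z. Jiang, and P. Hauke, PRX Quantum **2**, 040311 (2021).

[6] J. C. Halimeh, L. Homeier, C. Schweizer, M. Aidelsburger, P. Hauke, and F. Grusdt, arXiv:2108.02203.

[7] M. Van Damme, J. Mildenberger, F. Grusdt, P. Hauke, and J. C. Halimeh, arXiv:2110.08041.

[8] L. Homeier, A. Bohrdt, S. Linsel, E. Demler, J. C. Halimeh, and F. Grusdt, arXiv:2205.08541.

[9] Y. Cao, S. Liu, H. Deng, Z. Xia, X. Wu, and Y.-X. Wang, arXiv:2412.07764.

[10] Z. Fu, W. Zheng, R. Moessner, M. Bukov, and H. Zhao, arXiv:2604.11085.

[11] B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.

[12] R. Oliveira and B. M. Terhal, Quantum Inf. Comput. **8**, 900 (2008); S. Bravyi, D. P. DiVincenzo, D. Loss, and B. M. Terhal, arXiv:0803.2686.

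[13] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[14] D. V. Else, P. Fendley, J. Kemp, and C. Nayak, Phys. Rev. X **7**, 041062 (2017).

[15] W. De Roeck and V. Verreet, arXiv:1911.01998; M. Gallone and B. Langella, arXiv:2306.14022.

[16] W. W. Ho and W. De Roeck, arXiv:2011.14583; M. Gallone, arXiv:2604.13781.

[17] Z. Gong, N. Yoshioka, N. Shibata, and R. Hamazaki, Phys. Rev. A **101**, 052122 (2020).

[18] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).
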